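\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[teo]{Fact}
\newtheorem{remark}[teo]{Remark}
\newtheorem{defi}[teo]{Definition}
\newtheorem*{quest}{Question}

\newcommand{\ind}{\mathop{\ooalign{\hidewidth$\mid$\hidewidth\cr
  \lower.9ex\hbox{$\smile$}\cr}}\nolimits}
\newcommand{\sub}{\subseteq}
\newcommand{\bdd}{\mathrm{bdd}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\cb}{\mathrm{Cb}}
\newcommand{\tp}{\mathrm{tp}}

\title[Hyperimaginaries in simple CM-trivial theories]{A short reduction to
finitary hyperimaginaries in simple CM-trivial theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Palac\'\i n and Wagner that each
hyperimaginary of a simple CM-trivial theory is interbounded with a sequence of
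finitary ones. The hyperimaginary is even definable over the sequence obtained.
This reduces elimination of hyperimaginaries to the finitary case without any
use of compact groups.
\end{abstract}

\maketitle

\section{Introduction}

In a stable theory, Shelah's {\em imaginaries} suffice to provide types with
canonical bases. For a simple theory, the construction of Hart, Kim and Pillay
\cite{HKP} only yields a {\em hyperimaginary}, the class of a possibly infinite
tuple modulo a type-definable equivalence relation. One says that a
hyperimaginary is {\em eliminable} if it is interdefinable with a sequence of
imaginaries. The following problem is, to our knowledge, unsolved.

\begin{quest} Is every hyperimaginary of a simple theory eliminable?\end{quest}

Pillay and Poizat \cite{PP} settled the stable case, and Buechler, Pillay and
Wagner \cite{BPW} the supersimple case. One may divide the problem in two: first
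reduce to {\em finitary} hyperimaginaries, which come from finite tuples, and
then eliminate those. Kim \cite{Kim} carried out the second step for small
theories, and Lascar and Pillay \cite{LP} the first for bounded hyperimaginaries,
by means of the Peter--Weyl theorem. Palac\'\i n and Wagner
\cite[Theorem 3.5]{PW} proved that in a simple CM-trivial theory any
hyperimaginary is interbounded with a sequence of finitary ones, and deduced that
for these theories only the second step is at issue.

Their proof replaces the hyperimaginary by canonical bases of finite tuples, and
describes each of these by a further family of canonical bases. The members of
the family are lifted to real tuples in general position, independence is proved
over the lifts, and it is then brought down again by transitivity. To pass from
interboundedness to elimination they use $G$-compactness, the theorem of Lascar
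and Pillay, and a comparison of strong types with Lascar strong types.

We shall work directly with the equivalence relation. Applied to two independent
members of a class, CM-triviality attaches one finitary hyperimaginary to each
formula of the relation, and these determine the class. None of the reductions
and lifts above is needed. Moreover, the hyperimaginary comes out {\em definable}
over the finitary ones, so the statement about elimination follows by coding
finite sets. The proof consists of Lemma \ref{fin} and Theorem \ref{main}, and
assumes only the basic theory of forking and canonical bases.

The individual devices have precedents. The intersection to which we apply
CM-triviality is that of \cite[Proposition 3.4]{PW}; it also underlies a
formulation of CM-triviality due to Hrushovski \cite{Hr} and exploited by Yoneda
\cite{Yo}. The second copy of a finite tuple in Lemma \ref{fin} is borrowed from
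\cite[Proposition 2.8]{PW} and \cite[Lemma 3.1]{Pa}. Linking two conjugates
through a third one, independent of both, is familiar from the construction of
canonical bases \cite{HKP}. We do not revisit the separate results of
\cite[Section 4]{PW} on stability of the independence relation. Numbered
references to \cite{PW} and \cite{Pa} are to the arXiv versions.

\section{Preliminaries}

Throughout, $T$ is a complete simple theory, and automorphisms are those of its
monster model. Parameter sets are small and may contain hyperimaginaries. We write
$a\equiv_A b$ if some automorphism fixing $A$ pointwise sends $a$ to $b$, and $b_E$
for the class of $b$ modulo a $\emptyset$-type-definable equivalence relation $E$.
The closures $\dcl$ and $\bdd$ are taken among hyperimaginaries. As is customary,
their elements are classes of countable tuples, so that they are small sets, and
we do not distinguish between a set of hyperimaginaries and a single
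hyperimaginary interdefinable with it.

\begin{defi} We call a hyperimaginary {\em finitary} if it is definable over a
finite tuple of imaginaries. The theory {\em eliminates (finitary)
hyperimaginaries} if each (finitary) hyperimaginary is eliminable.\end{defi}

We use the usual calculus of the independence relation $\ind$, for which see
\cite{HKP} or \cite[Chapter 3]{Wa}. In particular, for any $a$, $A$ and $B$ there
is $a'\equiv_Aa$ with $a'\ind_AB$, and $a\ind_Ab$ implies
$\bdd(aA)\cap\bdd(bA)=\bdd(A)$.

A complete type $p$ over $e$ is an {\em amalgamation base} if it satisfies the
independence theorem: whenever $u\ind_ev$, a non-forking extension of $p$ to $eu$
and a non-forking extension of $p$ to $ev$ always have a common realization.
Types over boundedly closed sets are amalgamation bases. {\em Parallelism} is the
equivalence relation on amalgamation bases generated by having a common
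non-forking extension.

\begin{fact}\label{cb}\cite[Section 2]{HKP}, \cite[Section 3.3]{Wa}
For any $a$ and $A$, the {\em canonical base} $e=\cb(a/A)\sub\bdd(A)$ has the
following properties.
\begin{enumerate}
\item An automorphism fixes $e$ pointwise if and only if it sends
$\tp(a/\bdd(A))$ to a parallel type.
\item $a\ind_eA$, and $\tp(a/e)$ is an amalgamation base.
\item For $C\sub\bdd(A)$, we have $a\ind_CA$ if and only if $e\sub\bdd(C)$.
\end{enumerate}
\end{fact}

\section{Reduction to finitary hyperimaginaries}

We begin with a source of finitary hyperimaginaries, available in every simple
theory.

\begin{lem}\label{fin} If $a$ and $c$ are finite tuples and $A\sub\bdd(c)$ is
boundedly closed, then $\cb(a/A)$ is finitary.\end{lem}
\begin{proof} Take $c'\equiv_Ac$ with $c'\ind_Ac$. Then $A=\bdd(c)\cap\bdd(c')$.
So an automorphism fixing $acc'$ maps $A$ onto itself, and therefore maps
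$\tp(a/A)$ to itself. By Fact \ref{cb}(1) we get
$\cb(a/A)\sub\dcl(acc')$.\end{proof}

\begin{remark} The corresponding step in \cite[Lemma 3.1]{PW} asserts that
$\cb(a/A)\sub\dcl(ac)$, but the copy $c'$ cannot be omitted. In an infinite set
without structure, let $a=c$ code an unordered pair $\{u,v\}$ and let $A=\bdd(u)$.
Then $u$ lies in $\cb(a/A)$ and not in $\dcl(ac)$. Lemma \ref{fin} supplies the
finitariness that is needed there.\end{remark}

Our definition of CM-triviality is the one in \cite{PW}.

\begin{defi}\label{cm} The theory $T$ is {\em CM-trivial} if
$$\bdd(aA)\cap\bdd(B)=\bdd(A)\quad\Longrightarrow\quad
\cb(a/A)\sub\bdd(\cb(a/B))$$
for all tuples $a$ and all parameter sets $A\sub B$.\end{defi}

\begin{teo}\label{main} Suppose $T$ is simple and CM-trivial. Let $h$ be a
hyperimaginary, and $F$ the set of finitary elements of $\bdd(h)$. Then
$h\in\dcl(F)$. In particular, $h$ is interbounded with a sequence of finitary
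hyperimaginaries.\end{teo}
\begin{proof} Write $h=b_E$, with $b$ a real tuple and $E(x,y)$ closed under finite
conjunctions. Take $a\equiv_hb$ with $a\ind_hb$; then $E(a,b)$ holds. Given an
automorphism $\sigma$ fixing $F$ pointwise, we have to show $E(b,\sigma(b))$.

Let $\varphi(x,y)\in E$, and let $a_0$ and $b_0$ be the finite subtuples of $a$ and
$b$ occurring in $\varphi(a,b)$. Put
$$A=\bdd(a_0b_0)\cap\bdd(b)\quad\text{and}\quad e=\cb(a_0/A).$$
Since $\bdd(a_0A)\cap\bdd(b)=A$, CM-triviality and $a_0\ind_hb$ give
$$e\sub\bdd(\cb(a_0/b))\sub\bdd(h).$$
As $e$ is finitary by Lemma \ref{fin}, and $b_0$ lies in $A$, we obtain
\begin{equation}\label{star}\tag{$*$}
e\sub F\quad\text{and}\quad a_0\ind_eb_0.
\end{equation}

Thus $\varphi(x,b)$ belongs to a non-forking extension of the amalgamation base
$\tp(a_0/e)$. So does each of its conjugates over $e$, among them
$\varphi(x,\sigma(b))$. Choose $b'\equiv_eb$ independent of $b\,\sigma(b)$ over $e$.
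By the independence theorem, $\varphi(x,b')$ is consistent with $\varphi(x,b)$, and
also with $\varphi(x,\sigma(b))$. Hence
$$\varphi(x,b)\land\varphi(x,y)\land\varphi(z,y)\land\varphi(z,\sigma(b))$$
is satisfiable, with $y=b'$. This is true for every $\varphi\in E$, so by
compactness there are $x,y,z$ with $b\mathrel Ex\mathrel Ey\mathrel Ez\mathrel
E\sigma(b)$.\end{proof}

\begin{remark} For interboundedness alone, the last paragraph can be shortened. If
$h\notin\bdd(F)$, then $b$ begins an $F$-indiscernible sequence of pairwise
$E$-inequivalent tuples, so $\varphi(x,b)$ divides over $F$ for some $\varphi\in E$.
It then divides over the corresponding $e\sub F$, contrary to
\eqref{star}.\end{remark}

We now recover \cite[Corollaries 3.6 and 3.7]{PW}. The coding argument below goes
back to \cite[proof of Proposition 2.2]{LP} and \cite[Lemma 2.17]{BPW}.

\begin{cor}\label{elim} For a simple CM-trivial theory, elimination of finitary
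hyperimaginaries implies elimination of hyperimaginaries.\end{cor}
\begin{proof} Let $h$ be a hyperimaginary. By Theorem \ref{main} and the
hypothesis, $h\in\dcl(d)$ for a sequence $d$ of imaginaries in $\bdd(h)$. The
$h$-conjugates of a finite subtuple $d_0$ of $d$ form a bounded type-definable set,
which is therefore finite; let $d_0^*\in\dcl(h)$ be an imaginary coding it. If an
automorphism $\sigma$ fixes all the $d_0^*$, then $\sigma(d_0)\equiv_hd_0$ for all
$d_0$, so $\sigma(d)\equiv_hd$ by compactness. Take $\tau$ fixing $h$ with
$\tau\sigma(d)=d$. Then $\tau\sigma(h)=h$, whence $\sigma(h)=h$. Thus $h$ is
interdefinable with the sequence of the $d_0^*$.\end{proof}

\begin{cor} If $T$ is small, simple and CM-trivial, then all its hyperimaginaries
are eliminable.\end{cor}
\begin{proof} By Kim's theorem \cite{Kim}, finitary hyperimaginaries are eliminable
in a small theory, so Corollary \ref{elim} applies.\end{proof}

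\begin{remark} Like \cite{PW}, we have applied Definition \ref{cm} to sets of
hyperimaginaries. This is no stronger than assuming it for models
\cite[Remark 3.3]{PW}, as in Pillay's observation for stable theories
\cite[Corollary 2.5]{Pi}. We include the argument for completeness.

Given $A\sub B$ with $\bdd(aA)\cap\bdd(B)=\bdd(A)$, choose models $M\sub N$ with
$A\sub\dcl(M)$, $B\sub\dcl(N)$, $M\ind_AaB$ and $N\ind_{MB}a$. Then $a\ind_AM$ and
$a\ind_BN$, so $\cb(a/M)=\cb(a/A)$ and $\cb(a/N)=\cb(a/B)$. It remains to see that
any $d\in\bdd(aM)\cap\bdd(N)$ lies in $\bdd(M)$. From $N\ind_{MB}a$ we get
$d\in\bdd(MB)$. Now $M\ind_AaB$ yields both $dM\ind_{aA}B$ and $dM\ind_Ba$, whence
$$\cb(dM/aB)\sub\bdd(aA)\cap\bdd(B)=\bdd(A).$$
So $dM\ind_AaB$. It follows that $d\ind_Ma$, and thus $d\in\bdd(M)$.\end{remark}

\begin{thebibliography}{99}

\bibitem{BPW} S. Buechler, A. Pillay and F. O. Wagner, {\em Supersimple theories},
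J. Amer. Math. Soc. 14 (2001), 109--124.

\bibitem{HKP} B. Hart, B. Kim and A. Pillay, {\em Coordinatisation and canonical
bases in simple theories}, J. Symbolic Logic 65 (2000), 293--309.

\bibitem{Hr} E. Hrushovski, {\em A new strongly minimal set}, Ann. Pure Appl. Logic
62 (1993), 147--166.

\bibitem{Kim} B. Kim, {\em A note on Lascar strong types in simple theories},
J. Symbolic Logic 63 (1998), 926--936.

\bibitem{LP} D. Lascar and A. Pillay, {\em Hyperimaginaries and automorphism
groups}, J. Symbolic Logic 66 (2001), 127--143.

\bibitem{Pa} D. Palac\'\i n, {\em On $\omega$-categorical simple theories},
Arch. Math. Logic 51 (2012); arXiv:1102.3631.

\bibitem{PW} D. Palac\'\i n and F. O. Wagner, {\em Elimination of hyperimaginaries
and stable independence in simple CM-trivial theories}, Notre Dame J. Form. Log. 54
(2013), no.~3--4; arXiv:1006.5526.

\bibitem{Pi} A. Pillay, {\em The geometry of forking and groups of finite Morley
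rank}, J. Symbolic Logic 60 (1995), 1251--1259.

\bibitem{PP} A. Pillay and B. Poizat, {\em Pas d'imaginaires dans l'infini!},
J. Symbolic Logic 52 (1987), 400--403.

\bibitem{Wa} F. O. Wagner, {\em Simple Theories}, Mathematics and its Applications
503, Kluwer, Dordrecht, 2000.

\bibitem{Yo} I. Yoneda, {\em Some remarks on CM-triviality}, J. Math. Soc. Japan 61
(2009), 379--391.

\end{thebibliography}

\end{document}
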